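# A short proof of the sharp Orlicz endpoints for spatial-temporal ergodic averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Li determined the sharp Orlicz classes on which ergodic sums, normalized by iterated logarithms and averaged over shrinking balls, converge almost everywhere. We give a short proof of both of Li's main theorems. Convergence follows from one truncation and one second-moment estimate. For prime times, the classical upper-bound sieve replaces a maximal inequality proved by the circle method. All the counterexamples come from one construction, a map that permutes each digit of a mixed-radix expansion. The proof also gives more: divergence occurs at every point, and the endpoint is sharp for every lacunary sequence.

## 1. Results

Let $L_1(t)=\log(e+t)$, and let $L_s$ be its $s$-fold iterate. Fix an integer $q\ge0$ and a sequence $(a_n)_{n\ge1}$ of nonnegative integers. For a measure-preserving map $T$ of a probability space $(X,\mu)$, not necessarily invertible, put
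$$
D_N=N\,L_1(N)\cdots L_q(N),\qquad S_Nf=\sum_{n=1}^N f\circ T^{a_n},\qquad A_Nf=\frac{S_Nf}{D_N}.
$$
For $q=0$ this means $D_N=N$.

The class $L\log_sL$ consists of the functions with $\int |f|L_s(|f|)\,d\mu<\infty$. A *Young function* is a convex nondecreasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi(t)\to\infty$. We write $f\in L^\Phi$ if $\Phi(c|f|)$ is integrable for some $c>0$.

When $X$ is a metric space and $\mu$ is a Borel measure, put
$$
\mathcal L_rh(x)=\frac1{\mu(B(x,r))}\int_{B(x,r)}h\,d\mu
$$
for balls of positive measure. The space has the *Lebesgue differentiation property* (LDP) if $\mathcal L_rh\to h$ a.e. as $r\downarrow0$, for every $h\in L^1$. Limits in $(r,N)$ below are joint limits, with no relation between $r$ and $N$.

**Theorem 1 (convergence).** *Assume one of the following.*

- *(a) $q=0$, $a_n=n-1$, and $f\in L\log_1L$.*
- *(b) $q\ge1$, $(a_n)$ is arbitrary, and $f\in L\log_qL$.*
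- *(c) $q\ge1$, $a_n=n-1$ or $a_n$ is the $n$th prime, and $f\in L\log_{q+1}L$.*

*In case (a), let $F=\mathbb E(f\mid\mathcal I)$, where $\mathcal I$ is the invariant $\sigma$-algebra. Otherwise let $F=0$. Then*
$$
A_Nf\to F\ \text{ a.e.}\qquad\text{and}\qquad \sup_N|A_Nf|\in L^1. \tag{1}
$$
*If $X$ is a metric probability space with the LDP, then also*
$$
\lim_{r\downarrow0,\ N\to\infty}\mathcal L_r(A_Nf)(x)=F(x)\quad\text{for a.e. }x. \tag{2}
$$

Call $(a_n)$ *lacunary* if, for some $\rho>1$, we have $a_{n+1}\ge\rho a_n>0$ for all large $n$.

**Theorem 2 (divergence).** *Assume one of the following.*

- *(P) $q\ge0$, $s=q+1$, and $(a_n)$ is strictly increasing with $a_n\le Cn^C$ for some $C$.*
- *(L) $q\ge1$, $s=q$, and $(a_n)$ is lacunary.*

*Let $\Phi$ be a Young function with $\Phi(t)=o(tL_s(t))$ as $t\to\infty$. Then there are an invertible ergodic Lebesgue measure-preserving map $T$ of $[0,1]$ and a nonnegative $f\in L^\Phi$ such that*
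$$
\limsup_{r\downarrow0,\ N\to\infty}\mathcal L_r(A_Nf)(x)=\infty\quad\text{for every }x\in[0,1].
$$

### Previous results

Assani and Young [3] introduced spatial-temporal differentiation problems. Young [14] proved (2) for Birkhoff averages of $f\in L^p$, $p>1$, assuming a Hardy–Littlewood maximal inequality on $X$. The pointwise growth of $S_Nf$ at iterated-logarithmic scales was studied by Akcoglu, Jones and Rosenblatt [1] and by Quas and Wierdl [11].

The best previous results are Theorems A and B of Li [9], and I know of no other proof of them. They consist of the convergence statements of Theorem 1 and of counterexamples as in Theorem 2 for:

- consecutive and prime times, which satisfy (P);
- $a_n=k^n$ with $k\ge2$, and sequences with $a_{n+1}/a_n\ge n^\eta$ eventually for some $\eta>0$, which satisfy (L).

Li also treats the general case (P). The counterexamples in [9] diverge on a set of measure greater than $1-\varepsilon$, for any given $\varepsilon>0$. Thus Theorems 1 and 2 contain Theorems A and B of [9] in full.

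### What is new

The main contribution is the proof, which is simpler in three ways.

1. **Upper bounds.** Li proves restricted maximal estimates and lifts them by rearrangement. For primes, those estimates rest on Trojan's endpoint theorem [12], proved by the circle method. Here one expansion of a square handles consecutive and prime times together.
2. **Finite examples.** For sparse times, Li uses separate residue and cyclic-word constructions to make a maximal function large on a set of fixed measure. We need only a large *mean*, which nested intervals and the pigeonhole principle provide.
3. **Passage to $[0,1]$.** One construction with digits replaces Li's two tower constructions and their allocation and embedding lemmas.

Theorem 2 also improves on [9] by covering all lacunary sequences and by giving divergence at every point.

### Borrowed ideas

The reduction of (2) to (1) is Li's. Our proof of it is the standard argument for Hunt's lemma in martingale theory; see [4]. Truncation at a time-dependent height appears in [9, 11]. Counting the differences $a_j-a_i$ is familiar from weak-type estimates for sparse averages, such as [13]. The nested-interval argument for lacunary sequences is classical and is also used in [9, 11]. The one-point example in case (P) is a finite version of Li's. The principle that a nonintegrable supremum forces divergence after conditioning is due to Blackwell and Dubins [5]; see also Argiris and Rosenblatt [2].

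### Tools

Besides Birkhoff's theorem, we use only the following textbook results.

- **Wiener's dominated ergodic theorem** [8, §1.6]. If $g\in L\log_1L$, then $\sup_K\frac1K\sum_{k=0}^{K-1}|g|\circ T^k$ is integrable.
- **Chebyshev's estimate** [7, Theorem 9]. The $n$th prime is $O(n\log n)$ for $n\ge2$.
- **The Brun–Selberg sieve bound** ([10, §7.3] or [6, Theorem 3.11]). For $x\ge3$ and even $h$ with $0<h\le x$,
$$
\#\{p\le x: p,\ p+h\text{ prime}\}\lesssim \frac{x}{\log^2x}\prod_{p\mid h}\Bigl(1+\frac1p\Bigr)\lesssim\frac{x\log\log x}{\log^2x},
$$
with absolute constants. The second inequality follows from [7, Theorem 323].

From now on, implied constants may depend on $q$, $(a_n)$ and $\Phi$. For fixed $C\ge1$ and $s\ge1$,
$$
L_s\bigl(C(1+t)^C\bigr)\lesssim L_s(t)\quad(t\ge0),\qquad\text{and hence}\qquad D_{Cn}\lesssim D_n. \tag{3}
$$
The first inequality is clear for $s=1$ and follows in general by induction. The chain rule gives $L_{q+1}'(t)\asymp 1/(tL_1(t)\cdots L_q(t))$ for $t\ge1$. By the integral test,
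$$
\sum_{n\le K}\frac1{D_n}\asymp L_{q+1}(K)\qquad(K\ge1). \tag{4}
$$

## 2. Proof of Theorem 1

### Step 1: (1) implies (2)

The functions $h_k=\sup_{N\ge k}|A_Nf-F|$ are integrable and tend to $0$ a.e. For $N\ge k$,
$$
|\mathcal L_r(A_Nf)-F|\le\mathcal L_rh_k+|\mathcal L_rF-F|.
$$
Apply the LDP to $F$ and to each $h_k$. Almost everywhere, the joint upper limit of the left side is at most $h_k$ for every $k$, so it is $0$.

It remains to prove (1). In case (a), this is the content of the theorems of Birkhoff and Wiener. So let $q\ge1$. Replacing $f$ by $|f|$, we may assume $f\ge0$.

### Step 2: truncation

Put $u=f$ in case (b) and $u=L_1(f)$ in case (c). In both cases the hypothesis says that $\int fL_q(u)<\infty$. Define
$$
f_N=f\,\mathbf 1_{\{u^2\le\log N\}},\qquad w_n=(f-f_n)\circ T^{a_n},\qquad W=\sum_{n\ge1}\frac{w_n}{D_n}.
$$
By (4), the bound $L_1(e^{u^2})\le 2+u^2$, and (3),
$$
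\int W=\int f\sum_{n<e^{u^2}}\frac1{D_n}\lesssim\int f\,L_{q+1}(e^{u^2})\lesssim\int f\,L_q(u)<\infty.
$$
Since $f_n\le f_N$ for $n\le N$,
$$
0\le A_Nf\le A_Nf_N+\sum_{n\le N}\frac{D_n}{D_N}\cdot\frac{w_n}{D_n}.
$$
The last sum is at most $W$. By dominated convergence for series, it tends to $0$ wherever $W<\infty$. It therefore suffices to show that
$$
A_Nf_N\to0\ \text{ a.e.}\qquad\text{and}\qquad\sup_NA_Nf_N\in L^1. \tag{5}
$$
In case (b) this is immediate, because $A_Nf_N\le\sqrt{\log N}/L_1(N)$.

### Step 3: a second moment, for case (c)

Let $N\ge2$. Let $R_N$ be the largest number of representations of a positive integer as $a_j-a_i$ with $i<j\le N$. Then
$$
a_NR_N\lesssim N^2(\log N)^{1/4}. \tag{6}
$$
Indeed, for consecutive times $a_N$ and $R_N$ are at most $N$. For primes, an odd difference occurs at most once, so the sieve bound and Chebyshev's estimate give
$$
a_NR_N\lesssim \Bigl(\frac{a_N}{\log a_N}\Bigr)^2\log\log a_N\lesssim N^2(\log N)^{1/4}.
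$$

Put $g=f/L_1(f)$. Since $gL_1(g)\le f$, Wiener's theorem shows that
$$
G=1+\sup_{K\ge1}\frac1K\sum_{k=1}^Kg\circ T^k
$$
is integrable. We estimate $\int(S_Nf_N)^2/G$ by expanding the square. Write $\ell=\sqrt{\log N}$. The truncation gives
$$
f_N\le\ell g\qquad\text{and}\qquad f_N\le e^\ell\le eN.
$$
Since $G\ge1$, the $N$ diagonal terms contribute at most $eN^2\int f$ in total.

For the other terms, put $Z=1+\sum_{h=1}^{a_N}f_N\circ T^h$. For every $i\le N$,
$$
Z\circ T^{a_i}\le1+\ell\sum_{k=1}^{2a_N}g\circ T^k\le2a_N\ell\,G.
$$
Hence, for $i<j\le N$, invariance of $\mu$ under $T^{a_i}$ gives
$$
\int\frac{(f_N\circ T^{a_i})(f_N\circ T^{a_j})}{G}\le2a_N\ell\int f_N\,\frac{f_N\circ T^{a_j-a_i}}{Z}.
$$
By the definition of $R_N$, we have $\sum_{i<j\le N}f_N\circ T^{a_j-a_i}\le R_NZ$. Summing all the terms, and using (6) and $D_N\ge N\log N$, we obtain
$$
\int\frac{(A_Nf_N)^2}{G}\le\frac{eN^2+4a_NR_N\ell}{D_N^2}\int f\lesssim(\log N)^{-5/4}\int f.
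$$

This bound is summable along $N=2^t$, so $V=\sum_{t\ge1}(A_{2^t}f_{2^t})^2/G$ is integrable. Therefore $A_{2^t}f_{2^t}\to0$ a.e., and
$$
A_{2^t}f_{2^t}\le\sqrt{GV}\le G+V\in L^1.
$$
Finally, (3) gives $A_Nf_N\lesssim A_{2^t}f_{2^t}$ for $2^{t-1}\le N\le2^t$. This proves (5), and with it Theorem 1. ∎

## 3. Proof of Theorem 2

We first work on $\mathbb Z_p=\mathbb Z/p\mathbb Z$ with the map $z\mapsto z+1$. There $A_N\varphi(z)=D_N^{-1}\sum_{n\le N}\varphi(z+a_n)$, and $\mathbb E$ denotes the mean over $\mathbb Z_p$. For $t\ge1$ let $J_t=\{i\in\mathbb Z:2^{t-1}<i\le2^t\}$.

### Step 1: disjoint translates

**Lemma 3.** *Assume (P) or (L). There is an integer $m\ge1$ with the following property. For infinitely many integers $\tau\ge1$ there are a prime $p$ and a nonempty set $E\subset\mathbb Z_p$, of density $\delta=|E|/p$, such that*

- *(i) the sets $U_t=\bigcup_{i\in J_t}(E-a_{mi})$, $1\le t\le\tau$, are pairwise disjoint;*
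- *(ii) $L_s(1/\delta)\lesssim L_{q+1}(2^\tau)$.*

*Proof in case (P).* Take $m=1$, any large prime $p$, and $E=\{0\}$. Let $\tau$ be the largest integer with $a_{2^\tau}<p$; it tends to infinity with $p$. The numbers $a_1,\dots,a_{2^\tau}$ are distinct modulo $p$, which gives (i). Also $1/\delta=p\le a_{2^{\tau+1}}\le C2^{C(\tau+1)}$, which gives (ii) by (3).

*Proof in case (L).* Choose $m$ so that $b_i=a_{mi}$ satisfies $b_{i+1}\ge5b_i>0$ for all $i\ge1$. For any $d\ge1$, put $\tau=2^d$ and $K=2^\tau$, and take a prime $p\ge4b_K$.

Given any reals $c_1,\dots,c_K$, there is an $\alpha\in p^{-1}\mathbb Z$ with
$$
b_i\alpha\in c_i+[0,\tfrac14)\pmod 1\qquad(1\le i\le K). \tag{7}
$$
Indeed, the real solutions of the $i$th condition form half-open intervals of length $1/(4b_i)$, repeating with period $1/b_i$. Each of them contains a whole interval for the next condition, because
$$
\frac1{4b_i}\ge\frac1{b_{i+1}}+\frac1{4b_{i+1}}.
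$$
So all $K$ conditions hold on a half-open interval of length $1/(4b_K)\ge1/p$, and this interval meets $p^{-1}\mathbb Z$.

List the points of $\{0,\frac12\}^d$ as $v_1,\dots,v_\tau$, and let $Q=[0,\frac14)^d\subset\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Applying (7) in each coordinate gives $\alpha\in(p^{-1}\mathbb Z)^d$ such that, in $\mathbb T^d$,
$$
b_i\alpha\in v_t+Q\qquad(i\in J_t,\ 1\le t\le\tau).
$$
The formula $\chi(z)=-z\alpha$ defines a homomorphism $\mathbb Z_p\to\mathbb T^d$. The torus is covered by $4^d$ translates of $Q$. Hence some set $E=\chi^{-1}(y+Q)$ has density $\delta\ge4^{-d}=\tau^{-2}$.

Now $\chi(U_t)\subset y+v_t+[0,\frac12)^d$. These cubes are disjoint, which gives (i). Since $\tau\le2L_1(2^\tau)$, estimate (3) gives $L_q(1/\delta)\le L_q(\tau^2)\lesssim L_{q+1}(2^\tau)$, which is (ii). ∎

### Step 2: a maximal function with large mean

**Lemma 4.** *Under the hypotheses of Theorem 2, for every $j\ge1$ there are arbitrarily large primes $p$ and functions $\varphi:\mathbb Z_p\to[0,\infty)$ with*
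$$
\mathbb E\,\Phi(\varphi)=1\qquad\text{and}\qquad\mathbb E\sup_{N\ge j}A_N\varphi>2\cdot4^j.
$$

*Proof.* Fix $j$, and apply Lemma 3 with $\tau$ large. By (i), $p\ge1/\delta\ge\tau$.

Each $i\in J_t$ contributes the term $\mathbf 1_{E-a_{mi}}$ to $S_{m2^t}\mathbf 1_E$. This term has mean $\delta$ and is supported in $U_t$. Also $D_{m2^t}\le D_{2mi}\lesssim D_i$. Using (i), (4) and (ii) in turn, we get, for large $\tau$,
$$
\mathbb E\sup_{N\ge j}A_N\mathbf 1_E\ \ge\ \sum_{t=j}^\tau\mathbb E\bigl(\mathbf 1_{U_t}A_{m2^t}\mathbf 1_E\bigr)\ \gtrsim\sum_{2^{j-1}<i\le2^\tau}\frac\delta{D_i}\ \gtrsim\ \delta L_{q+1}(2^\tau)\ \gtrsim\ \delta L_s(1/\delta).
$$

Choose $H$ with $\Phi(H)=1/\delta$, and put $\varphi=H\mathbf 1_E$. Then $\mathbb E\,\Phi(\varphi)=1$. As $\tau\to\infty$ we have $H\to\infty$, and convexity gives $H\lesssim\Phi(H)=1/\delta$. By (3) and the hypothesis on $\Phi$,
$$
\mathbb E\sup_{N\ge j}A_N\varphi\gtrsim H\delta L_s(1/\delta)\gtrsim\frac{HL_s(H)}{\Phi(H)}\longrightarrow\infty.\qquad∎
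$$

### Step 3: one finite example in each digit

By Lemma 4, choose primes $p_1<p_2<\cdots$ and corresponding functions $\varphi_j$ on $\mathbb Z_{p_j}$.

**Labelling the digits.** Fix $j$. Choose times $N_j(z)\ge j$, for $z\in\mathbb Z_{p_j}$, such that
$$
\gamma_j(z)=A_{N_j(z)}\varphi_j(z)
$$
has mean at least $2\cdot4^j$. Then $\sum_z\lfloor4^{-j}\gamma_j(z)\rfloor\ge2p_j-p_j=p_j$. So there are integers $k_j(z)$ with
$$
0\le k_j(z)\le4^{-j}\gamma_j(z),\qquad\sum_zk_j(z)=p_j.
$$
Cut $\{0,\dots,p_j-1\}$ into blocks of consecutive integers, one block of length $k_j(z)$ for each $z$ with $k_j(z)>0$. Choose a bijection
$$
\pi_j:\{0,\dots,p_j-1\}\to\mathbb Z_{p_j}
$$
that sends the first element of the block of $z$ to $z$, for each such $z$.

**The transformation.** Expand $x\in[0,1]$ as
$$
x=\sum_{j\ge1}\frac{x_j}{p_1\cdots p_j},\qquad x_j\in\{0,\dots,p_j-1\},
$$
and put $z_j(x)=\pi_j(x_j)$. Outside countable sets, $x\mapsto(z_j(x))_j$ is a measure-preserving Borel bijection from $[0,1]$ to $\prod_j\mathbb Z_{p_j}$ with the uniform product measure. Let $T$ correspond to adding $(1,1,\dots)$, so that
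$$
z_j(Tx)=z_j(x)+1\qquad\text{for all }j.
$$
We enlarge the countable exceptional set to an invariant one and let $T$ be the identity there. Then $T$ is invertible and preserves Lebesgue measure.

By the Chinese remainder theorem, $T$ permutes the $p_1\cdots p_j$ cylinders determined by the first $j$ digits in a single cycle. An invariant set therefore meets all these cylinders in equal measure. So it is independent of every cylinder, and hence of itself. Thus $T$ is ergodic.

**The function.** Put
$$
f(x)=\sum_{j\ge1}2^{-j}\varphi_j(z_j(x)).
$$
By convexity and monotone convergence, $\int\Phi(f)\le\sum_j2^{-j}\,\mathbb E\,\Phi(\varphi_j)=1$. So $f$ is finite a.e. and belongs to $L^\Phi$.

**Divergence.** Fix any $x\in[0,1]$, an expansion of $x$, and $j\ge1$. The digit $x_j$ lies in the block of some $z$. Write this block as $\{c,\dots,c+k-1\}$, where $k=k_j(z)$, and put $N=N_j(z)\ge j$. Then $x$ lies in the interval
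$$
I=\sum_{i<j}\frac{x_i}{p_1\cdots p_i}+\frac{[c,\,c+k]}{p_1\cdots p_j},
$$
whose length is $r=k/(p_1\cdots p_j)\le2^{1-j}$.

Almost every $y$ in the leftmost part of $I$ of length $r/k$ has $j$th digit $c$. For these points $z_j(y)=z$, so
$$
A_Nf(y)\ge2^{-j}A_N\varphi_j(z)=2^{-j}\gamma_j(z)\ge2^jk.
$$
Hence $\int_IA_Nf\ge2^jr$. The ball $B(x,r)$ contains the interior of $I$ and has measure at most $2r$. Therefore
$$
\mathcal L_r(A_Nf)(x)\ge2^{j-1},\qquad\text{with }N\ge j\text{ and }0<r\le2^{1-j}.
$$
Letting $j\to\infty$ proves Theorem 2. ∎
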